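\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\one}{\mathbf{1}}

\title{Minimal bipartite graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal bipartite graphs are basic objects in the theories of total positivity and of the dimer model. They were classified up to local moves by Postnikov and Thurston in the disc, and by Goncharov and Kenyon on the torus. We classify them on all the remaining compact oriented surfaces. When the surface has boundary, a minimal graph is determined up to moves by the homotopy classes of its train-tracks. On a closed surface of genus $g\ge2$ there is exactly one more invariant, the difference between the numbers of black and white vertices, and it ranges over a full residue class modulo $2g-2$. In both cases we determine which families of homotopy classes occur. For closed surfaces we also decide when all faces are discs, and give an application to the dimer model.
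\end{abstract}

\section{Introduction}

A bipartite graph $\Gs$ drawn on an oriented surface $\Sigma$ determines a family of oriented curves, called \emph{train-tracks} or zig-zag paths. They cross at the midpoints of the edges, and keep the white vertices on their left and the black vertices on their right. The graph is \emph{minimal} if, in the universal cover of $\Sigma$, no train-track is closed, none crosses itself, and no two of them visit two common points in the same order. We call the list of homotopy classes of the train-tracks the \emph{pattern} of $\Gs$. It is preserved by the two standard local transformations, the spider move and the shrinking or expanding of a $2$-valent vertex. Graphs related by these moves and by isotopies are said to be \emph{equivalent}.

In the disc, minimal graphs appeared as the reduced plabic graphs of Postnikov~\cite{Pos} and the minimal triple crossing diagrams of Thurston~\cite{Thu}. Both authors proved that the pattern, which is then a permutation, determines the graph up to equivalence. This is the combinatorial basis of the parametrization of the totally non-negative Grassmannian. On the torus, the pattern amounts to a Newton polygon, and the corresponding theorem of Goncharov and Kenyon~\cite[Theorem~2.5]{GK} attaches a single cluster integrable system to each polygon. Galashin and George~\cite{GG} extended it to the larger class of move-reduced toric graphs. On other surfaces, minimal graphs arise as consistent dimer models~\cite{Boc}, and as sources of cluster charts on moduli spaces of local systems and sheaves~\cite{Gon,STWZ,GKo}.

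This leads to the following problem. Given an arbitrary surface, which patterns come from minimal graphs, and when are two minimal graphs with the same pattern equivalent? The strongest results that we know in higher genus concern the ideal $A_m$-webs of Goncharov~\cite{Gon}, see also the recent work of Liao~\cite{Liao}. These are the minimal graphs with one particular kind of pattern, in which every train-track surrounds a puncture or a boundary point. They are compared by reducing them to standard graphs built from ideal triangulations. To the best of our knowledge, the problem has remained open for general patterns, and in particular on every closed surface of genus at least two.

The purpose of this paper is to solve it. The sphere carries no minimal graph and the torus is covered by~\cite{GK}, so two cases remain. Call a pattern \emph{admissible} if its closed curves are non-trivial and primitive and its total homology class vanishes. We refer to Section~\ref{sub:def} for the conventions at the boundary, and to Theorem~\ref{thm:main} for the precise form of the next two statements.

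\begin{thm}\label{thm:1}
On a compact, connected, oriented surface with non-empty boundary, equivalence classes of minimal graphs are in bijection with admissible patterns.
\end{thm}

On a closed surface of higher genus this statement is false: every admissible pattern comes from infinitely many inequivalent minimal graphs. A single integer tells them apart. We write $\Bs$ and $\Ws$ for the sets of black and white vertices.

\begin{thm}\label{thm:2}
On a closed oriented surface of genus $g\ge2$, two minimal graphs are equivalent if and only if they have the same pattern and the same value of $|\Bs|-|\Ws|$. The patterns that occur are the admissible ones, and for each of them the values of $|\Bs|-|\Ws|$ form a full residue class modulo $2g-2$.
\end{thm}

The residue class is $\frac1{2\pi}$ times the algebraic area enclosed by the hyperbolic geodesics of the pattern. We do not require the faces of a graph to be discs, but Proposition~\ref{prop:faces} says exactly when they are. Since a graph with a dimer cover satisfies $|\Bs|=|\Ws|$, minimal graphs that carry a dimer model are determined by their pattern in every genus.

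Our method has parallels in the work of Boutillier, Cimasoni and de Tili\`ere on isoradial immersions~\cite{BCT}. These authors place minimal graphs inside a much larger class of train-track configurations, decorated by integers that count how often each rhombus is folded. Reidemeister moves are available in the larger class, the integers can be followed through them, and a Gauss--Bonnet formula constrains the outcome. Our argument has a similar outline, with a different set of integers. We allow arbitrary families of oriented curves satisfying the three minimality conditions, and give each complementary region an integer \emph{height}. Graphs correspond to heights in $\{-1,0,1\}$. Without this restriction, any two families with the same pattern can be joined by pulling them towards geodesics. The main step is to remove the large heights from such a path, one level at a time. It rests on an extension, to all regions of extremal height, of the observation in~\cite[Section~2.3]{BCT} that the train-tracks around a vertex of a minimal graph are distinct. The Gauss--Bonnet formula then identifies the additive constant in the height with $|\Bs|-|\Ws|$.

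Several other ideas are borrowed. Shortening curves inside small discs is due to Hass and Scott~\cite{HS} and de Graaf and Schrijver~\cite{dGS}. Deforming train-tracks through configurations that do not come from graphs is natural in the Legendrian setting of~\cite{STWZ}. Our lowering of heights resembles the passage between consecutive sections of a zonotopal tiling in~\cite{Gal}. The two substantial results that we use without proof are the theorem of Postnikov and Thurston in the disc, and the connectedness of ideal triangulations under flips~\cite{Hat}. We do not treat non-minimal move-reduced graphs as in~\cite{GG}.

The plan is the following.
\begin{itemize}
\item Section~\ref{sec:comb} introduces diagrams of curves with heights, and proves four combinatorial lemmas about them.
\item Section~\ref{sec:chains} shows that minimal diagrams with the same pattern are joined by local modifications, and that large heights can be avoided along the way.
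\item Section~\ref{sec:class} states and proves the classification. It ends with the description of the faces, the application to dimers, and examples.
\end{itemize}

\section{Train-tracks on surfaces}\label{sec:comb}

In this section we fix the terminology, and study the local operations on curves that preserve minimality.

\subsection{General definitions}\label{sub:def}

Throughout the paper, $\Sigma$ is a compact, connected, oriented surface other than the sphere and the torus. We give it a metric of curvature $-1$ for which the boundary, if any, is strictly convex. The universal cover $\St$ is then a convex subset of the hyperbolic plane. We also fix finitely many disjoint \emph{marked intervals} in $\partial\Sigma$, possibly none, each colored black or white. A boundary circle without marked intervals plays the role of a puncture. Isotopies fix $\partial\Sigma$ pointwise.

A \emph{graph on $\Sigma$} is a non-empty finite bipartite graph $\Gs=(\Vs,\Es)$, with $\Vs=\Bs\sqcup\Ws$, embedded in the interior of $\Sigma$, together with one \emph{leg} joining each marked interval to a vertex of the same color. Equivalence is generated by isotopies and by the following local moves and their inverses.
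\begin{itemize}
\item \emph{Expanding.} The edges and legs at a vertex are split into two non-empty groups of consecutive ones. The groups are attached to two copies of the vertex, which are joined through a new $2$-valent vertex of the other color.
\item \emph{Spider move.} Two $3$-valent vertices, with neighbors $v_1,v_2,v_3$ and $v_3,v_4,v_1$, bound a quadrilateral face with $v_1$ and $v_3$. They are replaced by two $3$-valent vertices with neighbors $v_4,v_1,v_2$ and $v_2,v_3,v_4$.
\end{itemize}

\begin{defi}
A \emph{diagram} $A$ is a non-empty finite family of smooth oriented closed curves and proper arcs in general position in $\Sigma$, together with a \emph{height} $h$. This is an integer function on the complementary \emph{regions} which increases by $1$ when a curve is crossed from right to left. Along $\partial\Sigma$, it is required to equal $1$ on the white intervals, $-1$ on the black ones and $0$ elsewhere. The diagram is \emph{alternating} if $|h|\le1$.
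\end{defi}

The curves determine the height if $\partial\Sigma\neq\emptyset$, and determine it up to a constant otherwise. Around a crossing, the four heights are of the form $j+1,j,j-1,j$.

Given a graph, draw a disc around each vertex and stretch it along the half-edges and legs. The discs of adjacent vertices should touch at the midpoint of the edge, and the discs should meet $\partial\Sigma$ in the marked intervals. Set $h=1$ on the white discs, $h=-1$ on the black ones and $h=0$ elsewhere. This gives an alternating diagram, whose curves are the \emph{train-tracks} of the graph. Conversely, an alternating diagram whose regions of height $\pm1$ are discs comes from a unique graph up to isotopy.

The lifts to $\St$ of the curves of a diagram are called \emph{lines}. Two lines form a \emph{parallel bigon} if they have two common points that occur in the same order along both.

\begin{defi}
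A diagram is \emph{minimal} if it has no contractible closed curve, no line crosses itself, and no two lines form a parallel bigon. A graph is minimal if its diagram is.
\end{defi}

In a minimal diagram, each line $t$ is properly embedded, so it has a left side $L(t)\subset\St$ and a right side. It \emph{follows} the oriented geodesic $\gamma_t$ with the same endpoints, on $\partial\St$ or at infinity. No line is contained in a closed disc in the interior of $\St$, so the regions of $\St$ are simply connected.

The \emph{pattern} of a diagram is the multiset of homotopy classes of its oriented curves, free for closed curves and relative to the endpoints for arcs. A non-empty finite multiset $\Lambda$ of such classes is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Its closed classes are non-trivial and are not proper powers.
\item The ends of its arcs are the endpoints of the marked intervals, each used once.
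\item Adding to $\Lambda$ the white intervals, oriented as $\partial\Sigma$, and the black intervals, oriented the other way, gives a cycle which vanishes in $H_1(\Sigma;\ZZ)$.
\end{enumerate}
The last two conditions say that curves in general position representing $\Lambda$ admit a height.

We use the classification in the disc in the following form.

\begin{thm}[Postnikov, Thurston]\label{thm:disc}
Two minimal graphs in a disc, with the same marked intervals and with train-tracks joining the same pairs of points, are equivalent.
\end{thm}

This is the bipartite version of~\cite[Theorems~13.2 and~13.4]{Pos}, obtained by inserting $2$-valent vertices; see also~\cite{Thu,FWZ}. The criterion of~\cite{Pos} has one more condition: a train-track that returns to its own leg must surround a vertex carrying only this leg. With our conventions, this follows from Lemma~\ref{lem:sides} below.

\subsection{Local operations on minimal diagrams}

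We begin with the restriction that minimality imposes on the pattern.

\begin{lem}\label{lem:parallel}
In a minimal diagram, distinct lines that follow the same oriented geodesic are disjoint. The pattern of a minimal diagram is admissible.
\end{lem}
\begin{proof}
Two such lines are lifts of closed curves, and some deck transformation $\tau$ translates both of them forward. A common point $x$ would give a parallel bigon with corners $x$ and $\tau x$.

Suppose now that a closed curve represents $\tau^k$ with $k\ge2$, and let $t$ be a lift of it with stabilizer $\langle\tau^k\rangle$. The lines $t$ and $\tau t$ are distinct and follow the same oriented geodesic. So they are disjoint, and one of $L(t)$ and $\tau L(t)$ strictly contains the other. This contradicts $\tau^kL(t)=L(t)$.
\end{proof}

Let $D$ be a closed disc embedded in the interior of $\Sigma$, with boundary in general position with respect to a minimal diagram. The curves meet $D$ in simple arcs, which we call \emph{pieces}. Two minimal diagrams differ by a \emph{disc move} in $D$ if they agree outside $D$ and near $\partial D$, heights included, and their pieces join the same pairs of points of $\partial D$. Their lines are then in natural bijection, and they have the same pattern.

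We need four particular operations, each supported in a disc. The height is kept unchanged outside this disc.
\begin{itemize}
\item[(S)] \emph{Straightening.} Identify $D$ with a strictly convex subset of the hyperbolic plane and replace each piece by the chord with the same ends. Then smooth the corners and perturb slightly to general position.
\item[(T)] \emph{Triangle move.} Push one side of an embedded triangular region across the opposite corner.
\item[(B)] \emph{Bigon removal.} Pull apart the two sides of an embedded region with two corners.
\item[(P)] \emph{Pinching.} Let $\delta$ be a simple arc that meets the curves only at its ends. Assume that it lies on the left of the curves at both ends, or on their right at both ends, and that a lift of $\delta$ joins two \emph{distinct} lines. Push the two strands through each other along $\delta$, as in Figure~\ref{fig:pinch}.
\end{itemize}
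We also use (S) in discs that meet $\partial\Sigma$. It is then the composition of an isotopy near $\partial\Sigma$ and a modification in a slightly smaller disc.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[->] (0,0)--(3,0);
\draw[->] (3,1.2)--(0,1.2);
\draw[dashed] (1.5,0)--(1.5,1.2);
\node at (0.6,0.6) {\footnotesize $m$};
\node at (2.5,0.6) {\footnotesize $m$};
\node at (1.7,0.6) {\footnotesize $\delta$};
\node at (4,0.6) {$\longrightarrow$};
\draw[->] (5,0) .. controls (6.3,0) and (6.2,1.1) .. (7,1.1) .. controls (7.8,1.1) and (7.7,0) .. (9,0);
\draw[->] (9,1.2) .. controls (7.7,1.2) and (7.8,0.1) .. (7,0.1) .. controls (6.2,0.1) and (6.3,1.2) .. (5,1.2);
\node at (5.4,0.6) {\footnotesize $m$};
\node at (7,0.6) {\footnotesize $m-2$};
\node at (8.6,0.6) {\footnotesize $m$};
\end{tikzpicture}
\caption{Pinching a region of height $m$ along an arc on the left of both strands.}
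\label{fig:pinch}
\end{figure}

\begin{lem}\label{lem:ops}
The operations \emph{(S), (T), (B)} and \emph{(P)} preserve minimality.
\end{lem}
\begin{proof}
None of them changes the pattern. Operation (T) does not change the order in which two lines meet, and (B) only deletes crossings.

Consider (S). If two chords cross, then so did the two pieces they replace. In particular, no line acquires a self-crossing. Suppose that two straightened lines $t,t'$ meet at $y_1$ and then at $y_2$, in this order along both. If $y_1$ and $y_2$ are not on a common chord, replace each crossing of chords by a crossing of the corresponding pieces. This gives a parallel bigon in the original diagram. Otherwise, say that the chord of a piece $a\subset t$ crosses the chords of $b_1,b_2\subset t'$, in this order. The pieces $b_1$ and $b_2$ are disjoint, and $b_1$ separates the starting point of $a$ from $b_2$. Hence $a$ meets $b_1$ before $b_2$, and we again find a parallel bigon in the original diagram.

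Consider (P), with $\delta$ on the left, say. It creates no self-crossing. A parallel bigon involves only two crossings, so we may pinch the lifts of $\delta$ one at a time. Let one lift join $x\in t$ to $x'\in t'$. The two new crossings occur in opposite orders along $t$ and $t'$. It remains to show that no old crossing lies after both $x$ and $x'$, or before both. The two cases are symmetric.

Suppose that the forward rays from $x$ and $x'$ meet, and let $y$ be their first common point along $t$. The lift of $\delta$ and the segments $[x,y]\subset t$ and $[x',y]\subset t'$ bound a disc $\Delta$. It lies on the left of one segment and on the right of the other. Exchanging the names if needed, assume that it is on the right of $[x',y]$. Since $\delta$ is on the left of $t'$, the part of $t'$ just before $x'$ is inside $\Delta$. Followed backwards, $t'$ must leave $\Delta$, and it can only do so at a point $z$ of $[x,y)$. Then $z$ precedes $y$ on both lines, which contradicts minimality.
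\end{proof}

\subsection{Extremal regions}

The \emph{sides} of a region are the components of the curves, cut at all crossings, that lie on its boundary. A region is \emph{extremal} if its height is non-zero and it lies on the left of all its sides, or on the right of all of them. Its closure is an embedded subsurface with corners. If the largest height $m$ of a diagram is positive, then the regions of height $m$ are extremal and have disjoint closures. The same holds for the smallest height if it is negative.

For the disc around a vertex of a planar minimal graph, the next lemma is in~\cite[Section~2.3]{BCT}.

\begin{lem}\label{lem:sides}
Let $\widetilde R\subset\St$ be a lift of an extremal region of a minimal diagram. Then distinct sides of $\widetilde R$ lie on distinct lines.
\end{lem}
\begin{proof}
Say that $\widetilde R$ is on the left of its sides, and suppose that a line $t$ contains two sides $s_1,s_2$, in this order. An arc in $\widetilde R$ from $s_1$ to $s_2$ bounds, together with a segment of $t$, a disc $\Delta$ on the left of $t$. The side $s_1$ ends at a crossing $x$ of $t$ with another line $t'$. Since $\widetilde R$ is also on the left of $t'$, this line enters $\Delta$ at $x$. It can only leave $\Delta$ through a point $y$ of $t$ between $x$ and $s_2$. Then $x$ precedes $y$ on both lines, a contradiction.
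\end{proof}

Let $\delta$ be a simple arc in an extremal region $R$, with both ends on sides. We call $\delta$ a \emph{cut} if its lifts join distinct lines. Thus one can always pinch along a cut. If $\delta$ is not a cut, then by Lemma~\ref{lem:sides} the two ends of a lift are on a single side. In that case $\delta$ is homotopic into a side within $R$, so it cuts off a \emph{half-disc}: a disc in $R$ bounded by $\delta$ and a segment of a side. Conversely, an arc that cuts off a half-disc is not a cut.

A finite system of disjoint cuts \emph{fills} $R$ if it divides $R$ into discs.

\begin{lem}\label{lem:fill}
Every extremal region of a minimal diagram has a filling system. Any two of them are related, through filling systems, by isotopies and by additions and deletions of cuts.
\end{lem}
\begin{proof}
If $R$ is a disc, every system fills, including the empty one. If $R$ is an annulus bounded by two closed sides, all cuts are isotopic and every non-empty system fills. In the other cases, truncate the corners of $R$ and collapse each side to a point. We obtain a surface with marked points which admits ideal triangulations, and in which the cuts are the non-trivial ideal arcs. In a filling system, we may delete the arcs parallel to a boundary edge, keep one arc from each parallel family, and complete to an ideal triangulation. Any two ideal triangulations, self-folded triangles being allowed, are related by flips~\cite{Hat}. A flip is a deletion followed by an addition, and the intermediate system fills.
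\end{proof}

\section{Chains of minimal diagrams}\label{sec:chains}

This section contains the two steps on which the classification rests. They are stated in Section~\ref{sub:statement} and proved in the two following ones.

\subsection{Statement of the results}\label{sub:statement}

A \emph{chain} is a finite sequence of minimal diagrams in which consecutive terms differ by an isotopy or a disc move.

\begin{prop}\label{prop:connect}
Let $A$ and $A'$ be minimal diagrams with the same pattern. After adding a constant to the height of $A'$, they are joined by a chain. The constant is zero if $\partial\Sigma\neq\emptyset$.
\end{prop}

Such a chain can pass through very large heights, even when $A$ and $A'$ come from graphs. The second result removes them.

\begin{prop}\label{prop:lower}
Every minimal diagram can be made alternating by operations \emph{(T), (B)} and \emph{(P)}. If two alternating minimal diagrams are joined by a chain, then they are joined by a chain of alternating diagrams.
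\end{prop}

\subsection{Proof of Proposition~\ref{prop:connect}}

Let $\Lambda$ be the pattern of $A$. It suffices to join $A$ to a diagram whose curves depend only on $\Lambda$.

\medskip
\textbf{Approaching the geodesics.}
Let $\ell$ be the infimum of the total length of the diagrams joined to $A$ by a chain. Take such diagrams $A_j$, of length $\ell+\varepsilon_j$ with $\varepsilon_j\to0$. Fix $\rho>0$ so small that the closed balls of $\Sigma$ of radius at most $2\rho$ are embedded convex discs.

Let $\sigma$ be a segment of a curve of $A_j$, of length at most $\rho$. Call \emph{excess} the difference between its length and the distance between its ends. The segment lies in a ball of radius less than $2\rho$ whose boundary is in general position. Straightening in this ball reduces the total length by at least the excess of $\sigma$, up to an arbitrarily small error. By Lemma~\ref{lem:ops}, the excess is therefore at most $\varepsilon_j$.

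Parametrize the curves at constant speed. Their lengths are bounded, and bounded away from zero. Along a subsequence, the lengths converge and the curves converge uniformly. By the bound on the excess the limits are geodesics, so they are the geodesic representatives of $\Lambda$.

\medskip
\textbf{A normal form.}
The union $X$ of these geodesics is a finite graph, possibly with circle components. Choose a finite set $P\subset X$, away from the crossings and from $\partial\Sigma$, such that the closure of each component of $X\setminus P$ is an embedded segment or star. Choose a regular neighborhood $N$ of $X$, and disjoint geodesic segments $\sigma_p$ transverse to $X$ at the points $p\in P$ which divide $N$ into embedded discs. These choices depend only on $\Lambda$.

For $j$ large, the curves of $A_j$ lie in $N$. Straighten them in a small ball of fixed radius around each $p\in P$. Each passage of a geodesic of $\Lambda$ through $p$ gives one chord close to a diameter of the ball, and all other chords are close to the ends of this diameter. So each passage now gives exactly one intersection with $\sigma_p$, and there are no others.

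Suppose that two consecutive strands cross $\sigma_p$ in opposite directions. They lift to lines that follow opposite geodesics, hence to distinct lines. Pinching along the segment of $\sigma_p$ between them exchanges their positions. By repeating this, we arrange that at each $\sigma_p$ every strand has all the strands of the opposite direction on its left. After an isotopy, the intersection points with the $\sigma_p$ and their directions depend only on $\Lambda$.

Finally, consider one of the discs into which $N$ is divided. Each piece in it runs along a geodesic segment of $X$. Pieces that run along the same segment in the same direction are disjoint, by Lemma~\ref{lem:parallel}. Hence the pairs of points joined by the pieces depend only on $\Lambda$. We straighten in each of these discs, using a fixed identification with a round disc for which no three chords are concurrent. The resulting curves depend only on $\Lambda$, up to isotopy. \qed

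\subsection{Proof of Proposition~\ref{prop:lower}}\label{sub:lower}

We first show that the boundary of a disc move can be assumed to cross the highest and lowest regions along cuts.

\begin{lem}\label{lem:taut}
Let $A$ and $A'$ be non-isotopic minimal diagrams that differ by a disc move, with all their heights in $[a,m]$, where $a<0<m$. After an isotopy of $A'$, they differ by a disc move in a disc $D$ such that every component of $\partial D\setminus A$ of height $a$ or $m$ is a cut for both diagrams.
\end{lem}
\begin{proof}
Choose the isotopy and $D$ so that $\partial D$ meets $A$ in as few points as possible. This number is positive, since otherwise $D$ contains no curve and $A=A'$. The lines of $A$ and $A'$ correspond to each other, so a component of $\partial D\setminus A$ of height $a$ or $m$ is a cut for $A$ if and only if it is one for $A'$.

Suppose that such a component $\delta$ is not a cut. It cuts off a half-disc $H$ in a region of $A$, bounded by $\delta$ and a segment $s$ of a side. Taking $H$ innermost, we may assume that $H\cap\partial D=\delta$. If $H$ is outside $D$, we add a small neighborhood of $H$ to $D$. If $H\subset D$, then $s$ is a piece of $A$. The piece $s'$ of $A'$ with the same ends has no crossing, by Lemma~\ref{lem:sides}. After an isotopy of $A'$ in $D$ we have $s'=s$, and we remove a small neighborhood of $H$ from $D$. In both cases the diagrams differ by a disc move in the new disc, whose boundary has two fewer intersections with $A$. This is a contradiction.
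\end{proof}

\textbf{Lowering a diagram.}
Fix $m\ge2$ and $a\le-1$, and let $A$ be a minimal diagram with heights in $[a,m]$. Call its regions of height $m$, if any, the \emph{top regions}. They are extremal and do not meet $\partial\Sigma$.

Pinch along a filling system of each top region. The diagram remains minimal, and its top regions are now discs with disjoint closures. Each has at least two corners, because there is no contractible curve and no line crosses itself. In a disc with four or more corners, an arc between two non-adjacent sides is a cut by Lemma~\ref{lem:sides}, so we can pinch further. Thus every filling system extends to a \emph{complete} system $S$, meaning that after pinching along $S$ all top regions are bigons or triangles.

For such an $S$, let $A_S$ be the diagram obtained by pinching along $S$, and then applying (B) to each top bigon and (T) to each top triangle. We call it a \emph{lowering} of $A$. It is well defined up to isotopy, and it is minimal by Lemma~\ref{lem:ops}. A pinch creates a region of height $m-2$. Operation (B) deletes a top region. Operation (T) replaces a top region by a triangle on the other side of all three strands, whose height is $m-3\ge-1$. Therefore
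\begin{equation}\label{eq:range}
\text{the heights of $A_S$ lie in $[a,m-1]$.}
\end{equation}
If $A$ has no top region, its only lowering is $A$ itself.

Reversing all the curves and the sign of $h$ gives a symmetric operation which raises the smallest height. By~\eqref{eq:range}, we can lower the largest height until it is at most $1$, and then raise the smallest one until it is at least $-1$. This proves the first assertion of the proposition.

\medskip
\textbf{Lowering a chain.}
We prove two claims.

\smallskip
\emph{Claim 1. Any two lowerings of $A$ are joined by a chain of lowerings of $A$.}

Suppose first that the complete systems $S$ and $S'$ contain a common filling system $S_0$. After pinching along $S_0$, the top regions have pairwise disjoint closed disc neighborhoods $U_1,\dots,U_k$, and all the remaining operations take place in these discs. Replace the cuts of $S$ by those of $S'$ in one $U_i$ at a time. Each intermediate system is complete, and consecutive lowerings differ by a disc move in some $U_i$.

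In general, Lemma~\ref{lem:fill} joins $S$ to $S'$ by filling systems, any two consecutive ones being nested up to isotopy. Extend each of them to a complete system. Two consecutive extensions contain a common filling system, so the previous case applies.

\smallskip
\emph{Claim 2. If $A$ and $A'$ have heights in $[a,m]$ and differ by a disc move, then they have lowerings that differ by a disc move and an isotopy.}

This is clear if they are isotopic. Otherwise, choose $D$ as in Lemma~\ref{lem:taut}, and pinch both diagrams in the same way along all the arcs of $\partial D$ of height $m$. The new diagrams still differ by a disc move in $D$, and $\partial D$ now avoids the closures of their top regions. The top regions outside $D$ are the same in both diagrams, and we treat them with the same cuts and the same operations. Those inside $D$ are treated by operations supported in the interior of $D$, which do not change the pairs of points joined by the pieces. The two resulting lowerings differ by a disc move in $D$.

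\smallskip
Now take a chain between two alternating diagrams, with all heights in $[a,m]$, where $m\ge2$ and $a\le-1$. Replace each step by the step given by Claim~2, and connect the two lowerings of each intermediate diagram by Claim~1. The two ends have no top region, so they are unchanged. By~\eqref{eq:range}, the new chain has heights in $[a,m-1]$. Repeating this gives a chain with heights in $[a,1]$, and the symmetric procedure then gives one with heights in $[-1,1]$. \qed

\section{Classification of minimal graphs}\label{sec:class}

We now return to graphs. The classification is stated in Section~\ref{sub:main} and proved in Section~\ref{sub:proof}. Section~\ref{sub:more} collects its consequences on closed surfaces.

\subsection{Statement of the main result}\label{sub:main}

Suppose that $\Sigma$ is closed, of genus $g\ge2$, and let $\Lambda$ be admissible. A \emph{geodesic height} for $\Lambda$ is a locally constant integer function $h_0$ on the complement of the geodesics representing $\Lambda$, which increases by $1$ across each of them from right to left. The contributions of coinciding geodesics are added. Such a function exists because $\Lambda$ is null-homologous, and it is unique up to an integer constant. Since $\Sigma$ has area $2\pi(2g-2)$, adding $1$ to $h_0$ adds $2g-2$ to $\frac1{2\pi}\int_\Sigma h_0$.

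For a graph $\Gs$, we write $d(\Gs)=|\Bs|-|\Ws|$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a compact, connected, oriented surface other than the sphere and the torus.
\begin{enumerate}
\item The patterns of minimal graphs on $\Sigma$ are exactly the admissible ones.
\item If $\partial\Sigma\ne\emptyset$, two minimal graphs are equivalent if and only if they have the same pattern.
\item If $\Sigma$ is closed, two minimal graphs are equivalent if and only if they have the same pattern and the same value of $d$. The values taken by $d$ on the minimal graphs with pattern $\Lambda$ are exactly the numbers $\frac1{2\pi}\int_\Sigma h_0$, where $h_0$ runs over the geodesic heights for $\Lambda$.
\end{enumerate}
\end{thm}

In particular these numbers are integers. This is known, and they can be interpreted as rotation numbers; see~\cite{Cal}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

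Two more lemmas are needed. The first converts chains of alternating diagrams into moves of graphs. The second determines the constant in Proposition~\ref{prop:connect}.

\medskip
\textbf{From diagrams to graphs.}
Let $A$ be an alternating minimal diagram. Its regions of height $\pm1$ are extremal. Pinch along a system $S$ that fills all of them. Each pinch creates a bigon of height $\mp1$, so the result is alternating and minimal, and its regions of non-zero height are discs. It is therefore the diagram of a minimal graph $\Gs(A,S)$. If $A$ is the diagram of a graph $\Gs$, then $\Gs(A,\emptyset)=\Gs$.

\begin{lem}\label{lem:graph}
The equivalence class of $\Gs(A,S)$ does not depend on $S$, and is constant along a chain of alternating diagrams.
\end{lem}
\begin{proof}
Adding a cut to a filling system amounts to expanding a vertex. So the first assertion follows from Lemma~\ref{lem:fill}.

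Let $A$ and $A'$ be alternating, non-isotopic, and related by a disc move. Choose $D$ as in Lemma~\ref{lem:taut}, with $[a,m]=[-1,1]$, and let $D_0\subset D$ be a slightly smaller disc outside which the diagrams still agree. Pinch both diagrams along all the arcs of $\partial D$ of height $\pm1$, without touching $D_0$. Apart from the new bigons, each region of non-zero height is now inside $D$ or outside $D$. Those inside are discs, since the regions of $\St$ are simply connected. Those outside are common to both diagrams, and we pinch them along the same filling systems.

The two resulting graphs agree outside $D_0$. Their restrictions to $D_0$ are graphs with legs, whose diagrams are $A\cap D_0$ and $A'\cap D_0$. These restrictions are minimal, have the same marked intervals, and their train-tracks join the same pairs of points. By Theorem~\ref{thm:disc} they are related by moves in $D_0$, and these are also moves of the graphs on $\Sigma$.
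\end{proof}

\textbf{A Gauss--Bonnet formula.}
Assume that $\Sigma$ is closed, and let $A$ be a minimal diagram with height $h$. Away from the lines and their geodesics, define a function on $\St$ by
\begin{equation}\label{eq:h0}
h_A=h-\sum_t\bigl(\one_{L(t)}-\one_{L(\gamma_t)}\bigr),
\end{equation}
where $t$ runs over all lines. The sum is locally finite, because the lines stay at uniformly bounded distance from their geodesics. The function $h_A$ is invariant under deck transformations. Each term removes the jump of $h$ along $t$ and creates the same jump along $\gamma_t$. So $h_A$ defines a geodesic height for the pattern of $A$.

\begin{lem}\label{lem:GB}
The geodesic height $h_A$ is constant along a chain. If $A$ is the diagram of a graph $\Gs$, then
\[
\int_\Sigma h_A=2\pi\,d(\Gs).
\]
\end{lem}
\begin{proof}
A disc move changes no term of~\eqref{eq:h0} outside the lifts of the disc, so it does not change $h_A$. Along an isotopy, $\int_\Sigma h_A$ varies continuously in a discrete set, so $h_A$ is again unchanged.

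Let $\kappa$ denote the geodesic curvature of the oriented curves. A curve $c$ of $A$ with lift $t$ is embedded in the annulus $\St/\mathrm{Stab}(t)$. In this annulus, apply the Gauss--Bonnet formula to the region between $c$ and a curve far to its left, and to the region between the core geodesic and the same far curve. Subtracting shows that the integral of $\one_{L(t)}-\one_{L(\gamma_t)}$ over the annulus is $\int_c\kappa$. Summing over the curves, we get
\[
\int_\Sigma h_A=\int_\Sigma h-\int_A\kappa .
\]
Suppose now that $A$ comes from $\Gs$. For a vertex $v$, let $R_v$ be its disc, $\kappa_v$ the integral of $\kappa$ along the sides of $R_v$, and $\theta_v$ the sum of the exterior angles of $R_v$. For $w\in\Ws$ and $b\in\Bs$, the Gauss--Bonnet formula reads
\[
\kappa_w+\theta_w-\mathrm{area}(R_w)=2\pi,\qquad -\kappa_b+\theta_b-\mathrm{area}(R_b)=2\pi .
\]
Every side borders exactly one of these discs, and at each crossing the black and the white angles are equal. Summing the second identity over $\Bs$ and subtracting the sum of the first over $\Ws$ gives $\int_\Sigma h-\int_A\kappa=2\pi d(\Gs)$.
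\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pattern of a minimal graph is admissible by Lemma~\ref{lem:parallel}, and the moves preserve the pattern and $d$.

Conversely, let $\Lambda$ be admissible, and represent it by geodesics. Move the copies of each closed geodesic, of either orientation, to equidistant curves at distinct small distances from it. Then make a $C^1$-small perturbation to general position. The lines are embedded. Two lines close to different geodesics cross at most once. Two lines close to the same geodesic come from different copies, since the classes are primitive, and so they are disjoint. These curves admit a height, and we obtain a minimal diagram $A$. By Proposition~\ref{prop:lower} and the construction of $\Gs(\cdot,S)$, a chain joins $A$ to the diagram of a minimal graph $\Gs$ with pattern $\Lambda$. If $\Sigma$ is closed, we may add any constant to the height of $A$, so $h_A$ can be any geodesic height. Together with Lemma~\ref{lem:GB}, this proves the first point and the description of the values of $d$.

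Finally, let $\Gs$ and $\Gs'$ be minimal graphs with the same pattern, and assume that $d(\Gs)=d(\Gs')$ if $\Sigma$ is closed. By Proposition~\ref{prop:connect}, their diagrams are joined by a chain after adding a constant $k$ to the second height. If $\partial\Sigma\ne\emptyset$, then $k=0$. If $\Sigma$ is closed, Lemma~\ref{lem:GB} gives $d(\Gs)=d(\Gs')+k(2g-2)$, so again $k=0$. By Proposition~\ref{prop:lower} the chain can be chosen alternating, and by Lemma~\ref{lem:graph} the graphs are equivalent.
\end{proof}

\subsection{Additional features}\label{sub:more}

From now on, $\Sigma$ is closed of genus $g\ge2$. By the above, equivalence classes of minimal graphs correspond to pairs $(\Lambda,h_0)$ made of an admissible pattern and a geodesic height.

\medskip
\textbf{Faces.}
A graph is \emph{cellular} if all its faces are discs. The moves preserve this property, so it can be read from $(\Lambda,h_0)$.

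\begin{prop}\label{prop:faces}
The minimal graphs associated with $(\Lambda,h_0)$ fail to be cellular if and only if there is an oriented simple closed geodesic $c$, crossing no geodesic of $\Lambda$ transversally, such that
\[
-p\le r\le q .
\]
Here $p$ and $q$ are the multiplicities in $\Lambda$ of $c$ and of its reverse, and $r$ is the value of $h_0$ just to the right of $c$. In particular, for a given $\Lambda$, all but finitely many classes are cellular. If the geodesics of $\Lambda$ cut $\Sigma$ into discs, then all of them are.
\end{prop}
\begin{proof}
The faces correspond to the regions of height $0$, whose lifts are simply connected. So a face that is not a disc yields a non-contractible simple closed curve $c'$ at height $0$. Let $c$ be its geodesic, and let $\tilde c'$ and $\tilde c$ be lifts with the same endpoints. No line meets $\tilde c'$, so no $\gamma_t$ crosses $\tilde c$. For $x\in\tilde c'$ and $y$ just to the right of $\tilde c$, Equation~\eqref{eq:h0} gives
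\[
-r=h(x)-h_0(y)=\sum_t\bigl(\one_{L(t)}(x)-\one_{L(\gamma_t)}(y)\bigr).
\]
If $\gamma_t$ is neither $\tilde c$ nor its reverse, it shares no endpoint with $\tilde c$, and its term vanishes. Each of the $p$ lines following $\tilde c$ contributes $0$ or $1$. Each of the $q$ lines following its reverse contributes $0$ or $-1$. Hence $-p\le r\le q$.

Conversely, in the diagram built in the proof of Theorem~\ref{thm:main}, the $p+q$ curves parallel to $c$ can be placed in any order. Crossing them from right to left, the height starts at $r$ and can be made to reach any value in $[r-q,r+p]$. So we can arrange that a curve $c'$ parallel to $c$ lies at height $0$. Each of the operations that turn this diagram into a graph is supported in an arbitrarily small neighborhood of a region of non-zero height. They can thus be chosen to avoid $c'$, which ends up in a face.

For the last assertions, note that $p$ and $q$ are bounded by the number of curves in $\Lambda$, and that no such $c$ exists if these curves cut $\Sigma$ into discs.
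\end{proof}

The size of the graph is a quadratic function of $d$. The proof uses a sum of the type introduced by Viro~\cite{Viro} for Arnold's invariants of curves.

\begin{prop}\label{prop:size}
For a minimal graph $\Gs$, the number $|\Es|-|\Vs|-\dfrac{d(\Gs)^2}{2g-2}$ depends only on the pattern.
\end{prop}
\begin{proof}
For a crossing $x$ of a minimal diagram $A$, let $h(x)$ be the mean of the four heights around it. Summing over the open regions $R$ and the crossings $x$, set
\[
Q_A(s)=\sum_R\chi(R)\,(h(R)+s)^2-\sum_x\bigl((h(x)+s)^2+1\bigr).
\]
A pinch changes $Q_A(s)$ by $(u+1)^2+(u-1)^2-2(u^2+1)=0$, where $u=h(x)+s$ at the new crossings. In a minimal diagram, (B) is the inverse of a pinch. For (T), let $\epsilon_1,\epsilon_2,\epsilon_3=\pm1$ be the changes of height on leaving the triangle through its three sides, and let $\epsilon$ be their sum. For a suitable $u$, the terms that change are
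\[
\Bigl(u\mp\frac\epsilon2\Bigr)^2-\sum_{i=1}^3\Bigl(u\mp\frac{\epsilon_i}2\Bigr)^2,
\]
with the upper sign before the move and the lower sign after it. The two values are equal. So $Q_A$ is invariant under the three operations.

For the diagram of a graph $\Gs$, we have $Q_A(s)=(2-2g)s^2-2d(\Gs)s+|\Vs|-|\Es|$, and the number in the statement is $-\max_sQ_A(s)$. Adding a constant to $h$ does not change this maximum. By the proof of Theorem~\ref{thm:main}, every class with a given pattern contains a graph obtained from one fixed diagram by adding a constant to the height and applying (T), (B) and (P). Since the moves preserve $|\Es|-|\Vs|$ and $d$, the result follows.
\end{proof}

\textbf{The dimer model.}
Shrinking and spider moves act on positive edge weights by subtraction-free rational maps, and preserve the dimer partition function up to an explicit factor; see~\cite{GK}. A graph with a dimer cover has $d=0$, so Theorem~\ref{thm:main} gives the following counterpart of the toric theorem of~\cite{GK}.

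\begin{cor}
Two minimal graphs on $\Sigma$ that admit dimer covers and have the same pattern are equivalent. An admissible pattern comes from a minimal graph with $|\Bs|=|\Ws|$ if and only if it has a geodesic height of integral zero.
\end{cor}

We finish with two examples of behavior that does not occur on the torus.

\begin{exm}
Let $\Lambda$ consist of a non-separating simple closed curve $c$ and its reverse. The geodesic heights are the constants $k\in\ZZ$, and $d=k(2g-2)$. For $k=0$, the graph is a cycle along $c$, for which $|\Es|=|\Vs|$. By Proposition~\ref{prop:faces}, the graphs are cellular exactly when $|k|\ge2$. By Proposition~\ref{prop:size}, they then have $(2g-2)(k^2-1)$ faces. So $\Sigma$ carries cellular minimal graphs with only two train-tracks, in fixed homotopy classes, and with arbitrarily many faces.

Now let $\Lambda$ consist of one separating simple closed curve, with a subsurface of genus $g_1$ on its left, where $0<g_1<g$. This subsurface has area $2\pi(2g_1-1)$, so $d\equiv2g_1-1$ modulo $2g-2$. There are again infinitely many classes of cellular minimal graphs with this pattern. But $d$ is always odd, so none of them has a dimer cover.
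\end{exm}

\end{document}
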